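\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fG}{\mathfrak G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Lv}{\Lambda^\vee}
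\newcommand{\MF}{\mathsf{MF}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\chor}{c_{\mathrm{hor}}}

\title{Non-Compact Multiplicity Free Hamiltonian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multiplicity free Hamiltonian manifolds are the non-abelian counterparts of symplectic toric manifolds. Karshon and Lerman classified the toric ones with no assumption on the moment map. Knop classified the multiplicity free ones whose moment map is proper onto a convex set. We classify all multiplicity free manifolds of any compact connected Lie group, which contains both theorems. The orbit space of such a manifold maps to the Weyl chamber by what we call a spherical local embedding. We show that every spherical local embedding comes from a manifold, and that the manifolds over it are classified by a real class and an integral class of degree two. The integral class is relative to a system of walls in the orbit space. As a consequence, an embedded and contractible orbit space can carry infinitely many manifolds. The classification also holds for quasi-Hamiltonian manifolds of simply connected groups. For disconnected groups existence can fail, and the only obstruction is pulled back from the cohomology of the component group.
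\end{abstract}

\section{Introduction}

Delzant's correspondence \cite{De1} between compact connected symplectic toric manifolds and unimodular polytopes has been extended in two directions. Karshon and Lerman \cite{KL} kept the torus and gave up compactness. They replaced the polytope by a unimodular local embedding $W\to\ft^*$ of a manifold with corners. They proved that every such map comes from a toric manifold, and that the toric manifolds over it are classified by $H^2(W;\Z_T\times\R)$, where $\Z_T$ is the integral lattice of the torus. Knop \cite{Kn1}, using a theorem of Losev \cite{Lo}, allowed any compact connected group but kept convexity. He classified the multiplicity free manifolds whose moment map is proper onto a convex subset of the Weyl chamber, and so proved a conjecture of Delzant. In this paper we give up commutativity and convexity together.

Let $K$ be a compact connected Lie group with Weyl chamber $\ft_+\cong\fk^*/K$. A Hamiltonian $K$-manifold $(M,\omega,\mu)$ is \emph{multiplicity free} \cite{GS} if the induced map $M/K\to\ft_+$ has discrete fibers. If $M$ is connected, it has a \emph{type} $(\fa,\Lambda)$. Here $\fa$ is the affine span of the image of $M$ in $\ft_+$, and $\Lambda$ is a lattice of weights, parallel to $\fa$, that encodes the principal isotropy group. We write $\Lv$ for the dual lattice. The known local theory gives the following starting point (see Appendix~\ref{app:local}).

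\begin{Proposition}\label{prop:orbit}
For a connected multiplicity free $K$-manifold $M$, the map $M/K\to\ft_+$ is a spherical local embedding in the sense of Definition~{\rm\ref{def:sle}}.
\end{Proposition}

The definition asks that the map look locally like the inclusion of the cone spanned by the highest weights of a smooth affine spherical variety. To each point $w$ of a spherical local embedding $\psi\colon W\to\ft_+$, Knop's theory attaches a root system with a set of simple roots $\Sigma_w\subset\Lambda$. We call the closed sets
\[
W_\alpha=\{w\in W\mid \alpha\in\Sigma_w\},\qquad\alpha\in\Lambda,
\]
the \emph{walls} of $W$. In Definition~\ref{def:rel} we introduce cohomology groups relative to the walls. They fit into a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\prod_\alpha H^{i-1}(W_\alpha;\Z)\to H^i(W,\Sigma;\Lv)\to H^i(W;\Lv)\to\prod_\alpha H^i(W_\alpha;\Z)\to\cdots,
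\end{equation}
whose last arrow restricts a class to $W_\alpha$ and pairs its coefficients with $\alpha$. Here is our main result.

\begin{Theorem}\label{thm:main}
Let $K$ be a compact connected Lie group. Let $\psi\colon W\to\ft_+$ be a spherical local embedding of type $(\fa,\Lambda)$, with $W$ Hausdorff and second countable.
\begin{enumerate}
\item There is a multiplicity free $K$-manifold over $W$, that is, one of type $(\fa,\Lambda)$ with orbit space $W$ whose moment map induces $\psi$.
\item There are characteristic classes $c$ and $\chor$, natural under pullback by local homeomorphisms, that give a bijection from the set of isomorphism classes of multiplicity free $K$-manifolds over $W$ onto
\[
H^2(W,\Sigma;\Lv)\times H^2(W;\R).
\]
\end{enumerate}
\end{Theorem}

For an effective torus action there are no walls, and we get the main theorem of \cite{KL}. For a convex subset $W$ of $\ft_+$ both groups vanish, and we get the classification of \cite{Kn1}. In general the walls have two effects that do not occur for tori. They restrict the Chern class of the torus bundle over the interior of $W$, and they carry a secondary invariant that this bundle does not see (Corollary~\ref{cor:interior}). For example, $SO(3)\times(S^1)^2$ has infinitely many multiplicity free manifolds with the same embedded, contractible orbit space and the same lattice (Example~\ref{ex:contractible}).

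Part (1) is the harder statement, and the two earlier arguments do not give it. Karshon and Lerman obtain a toric manifold by cutting a trivial torus bundle along the faces of $W$. We know of no such operation that produces all the non-abelian local models. Knop shows that the group containing the obstruction to gluing the local models is zero when $W$ is convex. In our setting this group is $H^3(W,\Sigma;\Lv)\times H^3(W;\R)$, which can be nonzero even for contractible $W$.

We prove instead that the obstruction itself is zero. All spherical local embeddings of a given type map to a universal one, $\cE$, whose points are germs of spherical cones. This space is in general not Hausdorff, but it is acyclic, and so are the components of its walls. Because $\cE$ lacks partitions of unity, we enlarge the sheaf of automorphisms by allowing discontinuous generating functions. The enlargement does not change the higher cohomology of $W$, and it is acyclic on $\cE$. Vanishing in degree two then gives part (1). Vanishing in degree one singles out an untwisted manifold over every $W$, from which the characteristic classes are measured.

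Section~\ref{sec:stack} contains the definitions. In Section~\ref{sec:aut} we compute the cohomology of the sheaf of automorphisms. In Section~\ref{sec:universal} we construct $\cE$ and prove part (1), and in Section~\ref{sec:classes} we prove part (2). Section~\ref{sec:images} asks when the moment map image determines the manifold. Section~\ref{sec:ext} treats quasi-Hamiltonian manifolds and disconnected groups. For the latter we give an exact criterion for existence, but we have a closed formula for only part of the obstruction class. Two appendices state the results that we quote, on gerbes and on the local structure of multiplicity free manifolds.

\begin{Remark}[what is taken from earlier work]
The local input is due to Brion \cite{Br}, Sjamaar \cite{Sj}, Losev \cite{Lo} and Knop \cite{Kn1}. Above all we rely on Knop's description of automorphisms by root systems. Gerbes are used for problems of this kind in \cite{KL,Kn2}. Resolving automorphisms by generating functions goes back to Duistermaat \cite{Du}, and Knop does it for convex multiplicity free manifolds. The use of a non-Hausdorff space of germs as a universal example is in the spirit of Haefliger \cite{Ha}. The new ingredients are the relative cohomology groups, the acyclicity of $\cE$ and the enlargement of the sheaf.
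\end{Remark}

\begin{Remark}[other classifications]
Knop's theorem was preceded by those of Delzant \cite{De2} for groups of rank two and of Woodward \cite{Wo} for transversal actions. Knop extended it to quasi-Hamiltonian manifolds in \cite{Kn2}, again under convexity. Mol \cite{Mo} extended the toric classification to regular proper symplectic groupoids. Applied to compact groups, connected or not, his results concern moment maps with values in the regular part of $\fk^*$, where our walls are absent. We do not treat general groupoids. Karshon and Kuroki \cite{KK} proved a version of \cite{KL} for smooth torus actions. Our secondary invariant resembles the boundary data in J\"anich's classification \cite{Ja} of smooth actions whose orbit space is a manifold with boundary.
\end{Remark}

\section{The gerbe of multiplicity free manifolds over a spherical local embedding}\label{sec:stack}

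\textbf{Notation and conventions.}
Until Section~\ref{sec:ext} the group $K$ is connected. We fix a maximal torus $T$, a closed Weyl chamber $\ft_+\subset\ft^*\subset\fk^*$ and an invariant inner product. Characters take values in $\R/\Z$, and moment maps are normalized as in Appendix~\ref{app:local}. We write $\mu_+\colon M\to\ft_+$ for the composite of $\mu$ with $\fk^*\to\fk^*/K\cong\ft_+$. The stabilizer $K_a$ of $a\in\ft_+$ is connected and depends only on the open face of $\ft_+$ that contains $a$. Its Weyl chamber is the tangent cone of $\ft_+$ at $a$.

A \emph{type} consists of a subgroup $\Lambda$ of the weight lattice of $T$ and an affine subspace $\fa\subset\ft^*$ parallel to $V=\Lambda\otimes\R$. We fix a type. The torus $A=V^*/\Lv$ is the quotient of $T$ with character lattice $\Lambda$. We let $a_0$ be the point of $\fa$ closest to the origin. Cohomology means sheaf cohomology, defined by derived functors.

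\begin{Definition}\label{def:cone}
A polyhedral cone $C\subset V$ is \emph{spherical at} $a\in\fa\cap\ft_+$ if there is a smooth affine spherical variety for the complexification of $K_a$ such that the highest weights of its coordinate ring generate $C$ as a convex cone and $\Lambda$ as a group.
\end{Definition}

Such a cone spans $V$ and lies in the tangent cone of $\ft_+$ at $a$. For the classification of the varieties involved see \cite{KVS}. If $K=T$ and $\Lambda$ is the whole weight lattice, the spherical cones are the unimodular ones.

\begin{Definition}\label{def:sle}
A continuous map $\psi\colon W\to\fa\cap\ft_+$ is a \emph{spherical local embedding} (s.l.e.) if every $w\in W$ has an open neighborhood that $\psi$ maps homeomorphically onto $D\cap(\psi(w)+C_w)$, where $D$ is an open ball centered at $\psi(w)$ and the cone $C_w$ is spherical at $\psi(w)$. Such a neighborhood is a \emph{chart at $w$}. The \emph{interior} $W^\circ$ is the set of points with $C_w=V$.
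\end{Definition}

The cone $C_w$ is determined by $w$. We do not require $W$ to be Hausdorff or second countable, and we call it \emph{separated} if it is both. A map on $W$ is \emph{smooth} if in charts it extends locally to a smooth map on $\fa$. Since $C_w$ spans $V$, a smooth map has a well defined Taylor series at each point.

\begin{Definition}
A \emph{multiplicity free manifold over} $W$ is a Hamiltonian $K$-manifold $M$, possibly not Hausdorff or second countable, with an invariant continuous map $\pi\colon M\to W$ such that $\mu_+=\psi\circ\pi$ and the following holds. The space $W$ is covered by charts $U$ for which $\pi^{-1}(U)$ is a convex multiplicity free manifold with moment image $\psi(U)$ and lattice $\Lambda$ (see Appendix~\ref{app:local}). An \emph{isomorphism} is an equivariant symplectomorphism that commutes with the maps to $W$. We write $\MF(W)$ for the resulting groupoid.
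\end{Definition}

The map $\pi$ identifies $M/K$ with $W$. If $W$ is separated then $M$ is Hausdorff and second countable, so the definition agrees with the one in Theorem~\ref{thm:main}. The \emph{cross-section}
\[
Y=\{x\in\pi^{-1}(W^\circ)\mid\mu(x)\in\ft_+\}
\]
is a symplectic principal $A$-bundle over $W^\circ$, by Theorem~\ref{thm:local}(2).

By Theorem~\ref{thm:local}(3),(4), every sufficiently small chart at $w$ carries a multiplicity free manifold, and its germ at $w$ is unique up to isomorphism. Theorem~\ref{thm:aut} and Remark~\ref{rem:roots} therefore give a root system $\Phi_w\subset\Lambda$ that depends only on $(\psi(w),C_w)$. Let $R_w$ be its Weyl group. The cone $C_w$ lies in exactly one closed Weyl chamber of $\Phi_w$, and we let $\Sigma_w$ be the corresponding set of simple roots. This set is linearly independent. For $y$ in a small chart at $w$, the vector $\psi(y)-\psi(w)$ is dominant for $\Sigma_w$, so Theorem~\ref{thm:aut}(2) gives
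\begin{equation}\label{eq:simple}
\Sigma_y=\{\alpha\in\Sigma_w\mid\langle\psi(y)-\psi(w),\alpha^\vee\rangle=0\}.
\end{equation}

\begin{Definition}\label{def:band}
Let $\cA$ be the sheaf of smooth maps $\phi$ from open subsets of $W$ to $A$ such that
\begin{enumerate}
\item[(a)] the local lifts of $\phi$ to $V^*$ are closed $1$-forms on $W^\circ$;
\item[(b)] $\alpha(\phi(w))=0$ for all $w$ and all $\alpha\in\Sigma_w$;
\item[(c)] for all $w$, the Taylor series of $\phi-\phi(w)$ at $w$ is $R_w$-equivariant.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:gerbe}
The assignment $U\mapsto\MF(U)$ is a gerbe $\MF_W$ on $W$ with band $\cA$. If $h\colon W'\to W$ is a local homeomorphism, then $\psi\circ h$ is an s.l.e.\ and $h^*\MF_W\simeq\MF_{W'}$.
\end{Lemma}

\begin{proof}
Objects and isomorphisms glue along open covers, so $\MF_W$ is a stack. It is locally nonempty and locally connected by Theorem~\ref{thm:local}(3),(4). Theorem~\ref{thm:aut}(3) identifies the automorphisms of any object with sections of $\cA$, through their action on the cross-section. Isomorphisms restrict to $A$-equivariant maps of cross-sections, and $W^\circ$ is dense, so these identifications commute with isomorphisms. The last statement holds because all the definitions are local.
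\end{proof}

We now turn to the walls. Call a closed set $Z\subset W$ \emph{facial} if for every $w\in Z$ there is a face $F_w$ of $C_w$ such that $Z$ corresponds to $\psi(w)+F_w$ in all small charts at $w$. The space $W$ is facial. By \eqref{eq:simple} each wall $W_\alpha$ is closed and facial, with $F_w=C_w\cap\ker\alpha^\vee$, and the family of walls is locally finite. A wall may have any positive codimension. Let $Z^\circ$ be the set of points of $Z$ at which $F_w$ is a linear subspace.

\begin{Lemma}\label{lem:interior}
For a facial set $Z$ and an abelian group $B$, the restriction $H^*(Z;B)\to H^*(Z^\circ;B)$ is an isomorphism.
\end{Lemma}

\begin{proof}
In a small chart at $w\in Z$, the set $Z^\circ$ corresponds to the intersection of a ball with the relative interior of $\psi(w)+F_w$. This is a nonempty convex set. Hence the inclusion $j\colon Z^\circ\to Z$ satisfies $j_*B=B$ and $R^qj_*B=0$ for $q>0$. Apply the Leray spectral sequence.
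\end{proof}

\begin{Definition}\label{def:rel}
Let $\cZ$ be the sheaf whose sections over $U$ are the families $(z_\alpha)_{\alpha\in\Lambda}$ of locally constant functions $z_\alpha\colon U\cap W_\alpha\to\Z$. Map the constant sheaf $\Lv$ to $\cZ$ by $n\mapsto(\langle\alpha,n\rangle)_\alpha$. We define $H^i(W,\Sigma;\Lv)$ to be the hypercohomology $\HH^i(W,[\Lv\to\cZ])$ of this complex, placed in degrees $0$ and $1$.
\end{Definition}

The stalk of $\cZ$ at $w$ is $\Z^{\Sigma_w}$. The sheaf $\cZ$ is the direct image of $\Z$ under $\bigsqcup_\alpha W_\alpha\to W$. The preimage of a small chart is a finite disjoint union of convex sets, so the higher direct images vanish. Thus $H^i(W,\cZ)=\prod_\alpha H^i(W_\alpha;\Z)$, and we obtain \eqref{eq:les}.

\section{Cohomology of the sheaf of automorphisms}\label{sec:aut}

The aim of this section is to replace $\cA$ by a sheaf $\cB$ whose cohomology can be computed without partitions of unity. We use four sheaves of real functions on an s.l.e.\ $W$.
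\begin{itemize}
\item $\cF$ is the sheaf of all functions, continuous or not. It is flasque.
\item $\tC$ consists of the smooth functions $f$ such that, at every $w$, we have $\langle\alpha,df_w\rangle\in\Z$ for all $\alpha\in\Sigma_w$, and the Taylor terms of $f$ of degree at least two are $R_w$-invariant.
\item $\cC$ consists of the smooth functions whose entire Taylor series at every $w$ is $R_w$-invariant. It is a sheaf of rings.
\item $\cK$ consists of the functions that are locally of the form $\langle\psi-a_0,n\rangle+r$ with $n\in\Lv$ and $r\in\R$. It is the constant sheaf $\Lv\times\R$.
\end{itemize}
For a smooth function $f$ put $e(f)=df\bmod\Lv$, a map to $A$. For $f$ in $\tC$, the function $\langle\alpha,df\rangle$ is continuous and integer valued on $W_\alpha$. These functions form a section $\rho(f)$ of $\cZ$.

\begin{Lemma}\label{lem:exact}
The following sequences are exact:
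\[
0\to\cK\to\tC\xrightarrow{\ e\ }\cA\to0,\qquad\qquad 0\to\cC\to\tC\xrightarrow{\ \rho\ }\cZ\to0 .
\]
\end{Lemma}

\begin{proof}
A homogeneous polynomial of positive degree is invariant if and only if its differential is equivariant. So a smooth function $f$ lies in $\tC$ if and only if $e(f)$ lies in $\cA$. We have $e(f)=0$ if and only if $df$ is locally constant with values in $\Lv$, that is, $f\in\cK$.

Let $\phi$ be a germ of $\cA$ at $w$, and put $a=\psi(w)$. In a small chart, lift $\phi$ to $V^*$ and extend the lift to a smooth $1$-form $\xi$ on a ball around $a$ in $\fa$. By continuity $d\xi=0$ at all points of the chart. The chart is convex, so the smooth function
\[
f(x)=\int_0^1\langle x-a,\ \xi(a+t(x-a))\rangle\,dt
\]
satisfies $df=\xi$ on it. Hence $e$ is onto.

The covector $df_w$ is $R_w$-invariant if and only if it annihilates $\Sigma_w$. Therefore $\ker\rho=\cC$. Finally, let integers $z_\alpha$, $\alpha\in\Sigma_w$, be given. Since $\Sigma_w$ is linearly independent, there is $\xi\in V^*$ with $\langle\alpha,\xi\rangle=z_\alpha$ for all $\alpha\in\Sigma_w$. By \eqref{eq:simple} the function $\langle\psi-a_0,\xi\rangle$ lies in $\tC$ near $w$, and $\rho$ sends it to $(z_\alpha)$.
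\end{proof}

\begin{Lemma}\label{lem:fine}
If $W$ is separated, every sheaf of $\cC$-modules on $W$ is acyclic.
\end{Lemma}

\begin{proof}
Let $U$ be a small chart at $w$. Let $f\geq0$ be a smooth function of $|\psi-\psi(w)|^2$ on $U$, with compact support and $f(w)>0$. For $y\in U$ the group $R_y$, acting on $\fa$ with center $\psi(y)$, consists of isometries that fix $\psi(w)$, by \eqref{eq:simple}. So $f\in\cC(U)$. As $W$ is Hausdorff, $f$ extends by zero to a section of $\cC$ over $W$. The space $W$ is locally compact and second countable, so the usual construction yields partitions of unity in $\cC$ subordinate to any open cover. Thus $\cC$-modules are fine.
\end{proof}

Embed $\tC$, and with it $\cK$, in $\cF\oplus\cZ$ by $f\mapsto(f,\rho(f))$. Define
\[
\cB=(\cF\oplus\cZ)/\cK,\qquad u\colon\ \cA=\tC/\cK\hookrightarrow\cB .
\]
In words, a section of $\cB$ is given locally by an arbitrary generating function, together with integers that record its slopes across the walls. The formation of $\cB$ and $u$ commutes with pullback by local homeomorphisms.

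\begin{Proposition}\label{prop:compare}
Let $W$ be an s.l.e.\ and let $i\geq1$.
\begin{enumerate}
\item There is a natural isomorphism $H^i(W,\cB)\cong H^{i+1}(W,\Sigma;\Lv)\times H^{i+1}(W;\R)$.
\item If $W$ is separated, then $u_*\colon H^i(W,\cA)\to H^i(W,\cB)$ is an isomorphism.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By the definition of $\cB$ we have $H^i(W,\cB)=\HH^{i+1}(W,[\cK\to\cF\oplus\cZ])$. This complex maps onto $[\cK\to\cZ]$, and the kernel is $\cF$ placed in degree one. Since $\cF$ is flasque, the kernel has no hypercohomology in degrees $\geq2$. So $H^i(W,\cB)\cong\HH^{i+1}(W,[\cK\to\cZ])$. Constant functions are killed by $\rho$, so $[\cK\to\cZ]$ is the direct sum of $[\Lv\to\cZ]$ and $\R$.

(2) We have $\cB/\cA=(\cF\oplus\cZ)/\tC$. By the second sequence of Lemma~\ref{lem:exact}, the map from $\cF$ to this quotient is onto and has kernel $\cC$. This gives an exact sequence
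\[
0\to\cA\to\cB\to\cF/\cC\to0 .
\]
By Lemma~\ref{lem:fine} the sheaves $\cC$ and $\cF/\cC$ are acyclic. In particular $H^0(W,\cF)\to H^0(W,\cF/\cC)$ is onto, and this map factors through $H^0(W,\cB)$. The claim follows from the long exact sequence.
\end{proof}

\section{The universal spherical local embedding and the realization problem}\label{sec:universal}

Let $\cE$ be the set of pairs $(a,C)$ with $a\in\fa\cap\ft_+$ and $C$ spherical at $a$. Put $\psi(a,C)=a$. For $(a,C)\in\cE$ and a small ball $D$ centered at $a$, the set $D\cap(a+C)$ is the moment image of a convex multiplicity free manifold, by Theorem~\ref{thm:local}(3). By Theorem~\ref{thm:local}(2), its tangent cone $C+\R(b-a)$ at any of its points $b$ is spherical at $b$. So we have a subset
\begin{equation}\label{eq:chart}
\{(b,\ C+\R(b-a))\mid b\in D\cap(a+C)\}\subset\cE .
\end{equation}
If two such sets contain $(b,C')$, the two underlying convex sets both agree with $b+C'$ near $b$. Hence the sets \eqref{eq:chart} form a basis of a topology. With this topology $\psi\colon\cE\to\ft_+$ is an s.l.e., and the sets \eqref{eq:chart} are charts. For every s.l.e.\ $W$ of our type, the map
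\[
\kappa\colon W\to\cE,\qquad\kappa(w)=(\psi(w),C_w),
\]
is a local homeomorphism that commutes with the maps to $\ft_+$.

Different cones with the same apex may have overlapping interiors, so $\cE$ need not be Hausdorff. Its cohomology is nevertheless easy to find, because the condition of being spherical is invariant under translation along the faces of $\ft_+$.

\begin{Proposition}\label{prop:acyclic}
Let $Z\subset\cE$ be facial. Then $Z^\circ$ is a topological disjoint union of convex sets. Consequently $H^i(Z;B)=0$ for all $i>0$ and all abelian groups $B$. The interior $\cE^\circ$ is a single convex open subset of $\fa$.
\end{Proposition}

\begin{proof}
Let $p=(a,C)\in\cE$. Let $E=C\cap(-C)$ be the smallest face of $C$, and let $\sigma$ be the open face of $\ft_+$ that contains $a$. Since $C$ lies in the tangent cone of $\ft_+$ at $a$, the subspace $E$ is parallel to $\sigma$. So $\sigma\cap(a+E)$ is a convex open subset of $a+E$. For $b$ in this set we have $K_b=K_a$, and so $C$ is spherical at $b$. Define
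\[
S_p=\{(b,C)\mid b\in\sigma\cap(a+E)\}\subset\cE .
\]
These sets partition $\cE$. In a small chart at $(b,C)\in S_p$, the points whose cone equals $C$ are exactly those over $b+E$. Therefore $\psi$ maps $S_p$ homeomorphically onto $\sigma\cap(a+E)$.

Suppose that $p\in Z^\circ$. The only face of $C$ that is a linear subspace is $E$. So $Z$, $Z^\circ$ and $S_p$ coincide near $p$. The same applies at every point of $S_p\cap Z^\circ$, so this set is open in $S_p$. We claim that it is also closed in $S_p$. Let $q\in S_p$ lie in its closure. Then $q\in Z$, because $Z$ is closed. A small chart at $q$ contains a point of $S_p\cap Z^\circ$, which means that $E$ meets the relative interior of $F_q$. As $E$ is a face of $F_q$, we get $F_q=E$, that is, $q\in Z^\circ$.

Since $S_p$ is connected, $S_p\subset Z^\circ$. Thus $Z^\circ$ is a disjoint union of sets $S_p$, each of them open in $Z^\circ$. The vanishing of cohomology now follows from Lemma~\ref{lem:interior}.

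If $(a,V)\in\cE$, then $\ft_+$ contains a neighborhood of $a$ in $\fa$. Hence a coroot of $K$ vanishes at $a$ only if it vanishes on all of $\fa$. So all such points $a$ lie in the same open face of $\ft_+$, and $\cE^\circ$ is a single set $S_p$.
\end{proof}

\begin{Corollary}\label{cor:vanish}
$H^i(\cE,\cB)=0$ for all $i\geq1$.
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{prop:acyclic} to $\cE$ and to its walls. It gives $H^{i+1}(\cE;\R)=0$ and, by \eqref{eq:les}, $H^{i+1}(\cE,\Sigma;\Lv)=0$. Now use Proposition~\ref{prop:compare}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:gerbe}, the class $[\MF_W]\in H^2(W,\cA)$ equals $\kappa^*[\MF_\cE]$. Hence
\[
u_*[\MF_W]=\kappa^*u_*[\MF_\cE]=0,
\]
because $u_*[\MF_\cE]$ lies in $H^2(\cE,\cB)=0$. Since $W$ is separated, $u_*$ is injective on $H^2(W,\cA)$ by Proposition~\ref{prop:compare}(2). So $[\MF_W]=0$, and $\MF(W)$ is nonempty by (G1) of Appendix~\ref{app:gerbes}.
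\end{proof}

\section{Characteristic classes and classification of multiplicity free manifolds}\label{sec:classes}

Let $u_*\MF_\cE$ be the gerbe with band $\cB$ obtained from $\MF_\cE$ by extension of the band. By Corollary~\ref{cor:vanish} it has a global object $\Omega$, which is unique up to isomorphism. A multiplicity free manifold $M$ over $W$ gives a global object $uM$ of $u_*\MF_W\simeq\kappa^*u_*\MF_\cE$, and we compare it with $\kappa^*\Omega$.

\begin{Definition}
The \emph{relative Chern class} $c(M)$ and the \emph{horizontal class} $\chor(M)$ are the components of
\[
[\Isom(\kappa^*\Omega,uM)]\in H^1(W,\cB)\cong H^2(W,\Sigma;\Lv)\times H^2(W;\R).
\]
\end{Definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The classes do not depend on the choice of $\Omega$. They are natural, because a local homeomorphism $h\colon W'\to W$ satisfies $\kappa_{W'}=\kappa_W\circ h$. By part (1) we may choose $M_1\in\MF(W)$. By (G1), the map $M\mapsto[\Isom(M_1,M)]$ is a bijection from the set of isomorphism classes onto $H^1(W,\cA)$. By (G1) and (G2),
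\[
[\Isom(\kappa^*\Omega,uM)]=[\Isom(\kappa^*\Omega,uM_1)]+u_*[\Isom(M_1,M)] .
\]
The map $u_*\colon H^1(W,\cA)\to H^1(W,\cB)$ is bijective by Proposition~\ref{prop:compare}(2). The theorem follows.
\end{proof}

We next identify the part of these classes that can be seen over the interior. The cross-section $Y\to W^\circ$ of $M$ is a symplectic principal $A$-bundle with moment map $x=\psi-a_0$. Following \cite[Sections 3 and 5]{KL}, choose a connection $\theta$ on $Y$ and write the symplectic form as $d\langle x,\theta\rangle+\beta$, where $\beta$ is a closed basic form. The bundle then has a Chern class $c_1(Y)\in H^2(W^\circ;\Lv)$ and a horizontal class $[\beta]\in H^2(W^\circ;\R)$. By Lemma~\ref{lem:interior} we may regard both as classes on $W$.

\begin{Proposition}\label{prop:KL}
Let $W$ be separated. Up to signs that depend only on conventions, the image of $c(M)$ in $H^2(W;\Lv)$ is $c_1(Y)$, and $\chor(M)=[\beta]$.
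\end{Proposition}

\begin{proof}
By naturality we may assume $W=W^\circ$. Then $\cZ=0$, and the isomorphism $H^1(W,\cA)\to H^2(W,\cK)$ of Proposition~\ref{prop:compare} is, up to sign, the connecting map of the first sequence in Lemma~\ref{lem:exact}.

The convex set $\cE^\circ$ is separated, so it carries a multiplicity free manifold $M_0$. Its classes vanish, and by \cite[Lemma 3.1]{KL} its cross-section is $\cE^\circ\times A$ with the form $d\langle x,dt\rangle$. By naturality the classes of $\kappa^*M_0$ vanish too. On a fine enough good cover $\{U_i\}$, the manifold $M$ is obtained by regluing $\kappa^*M_0$ with a cocycle $e(f_{ij})$. Write the \v Cech coboundary of $(f_{ij})$ as
\[
(\delta f)_{ijk}=\langle x,n_{ijk}\rangle+r_{ijk}.
\]
Then $(n_{ijk})$ represents $c(M)$ and $(r_{ijk})$ represents $\chor(M)$, up to sign.

Put $\xi_{ij}=df_{ij}$, regarded as a map to $V^*$. The bundle $Y$ has fiber coordinates $t_i$ with $t_j=t_i+\xi_{ij}$, and $\delta\xi=n$. So $n$ represents $\pm c_1(Y)$. The functions $g_{ij}=f_{ij}-\langle x,\xi_{ij}\rangle$ satisfy $\delta g=r$. The basic forms $b_i=\langle x,dt_i-\theta\rangle$ satisfy
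\[
db_i=\beta,\qquad b_j-b_i=\langle x,d\xi_{ij}\rangle=-dg_{ij}.
\]
So $r$ corresponds to $\pm[\beta]$ under the \v Cech--de Rham isomorphism.
\end{proof}

For an effective torus action, then, our bijection is that of Karshon and Lerman up to signs. In general, Theorem~\ref{thm:main}, Proposition~\ref{prop:KL} and \eqref{eq:les} combine to give the following.

\begin{Corollary}\label{cor:interior}
Let $W$ be separated. A pair $(c_1,[\beta])\in H^2(W;\Lv)\times H^2(W;\R)$ comes from the cross-section of a multiplicity free manifold over $W$ if and only if $\langle\alpha,c_1\rangle$ restricts to zero in $H^2(W_\alpha;\Z)$ for every $\alpha$. In that case the group
\[
\operatorname{coker}\Big(H^1(W;\Lv)\to\prod_\alpha H^1(W_\alpha;\Z)\Big)
\]
acts simply transitively on the isomorphism classes of such manifolds.
\end{Corollary}

\section{Multiplicity free manifolds determined by their moment map images}\label{sec:images}

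By Theorem~\ref{thm:main}, the manifold over $W$ is unique exactly when $H^2(W,\Sigma;\Lv)$ and $H^2(W;\R)$ vanish. The first case below is Knop's theorem. The second removes all global hypotheses from uniqueness in rank at most two, which Delzant \cite{De2} studied for compact manifolds.

\begin{Corollary}\label{cor:unique}
Let $\psi\colon W\to\ft_+$ be a separated s.l.e. Suppose that either $\psi$ is an embedding with convex image, or $\dim\fa\leq2$. Then up to isomorphism there is exactly one multiplicity free manifold over $W$.
\end{Corollary}

\begin{proof}
By \eqref{eq:les} it is enough to show that $H^2(W;B)=0$ for all $B$ and that $H^1(W_\alpha;\Z)=0$ for all $\alpha$.

Let $W\subset\fa$ be convex and $w\in W_\alpha$. Since $W-w\subset C_w$, the function $\alpha^\vee$ attains its minimum on $W$ at $w$. So $W_\alpha$ lies in the convex set $Q$ on which this minimum is attained. It is closed in $Q$, and it is open in $Q$ by \eqref{eq:simple}. Hence $W_\alpha=Q$. Thus $W$ and all its walls are convex.

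Let $\dim\fa\leq2$. The manifold $W^\circ$ maps to $\fa$ by a local homeomorphism, so none of its components is a closed surface, and $H^2(W^\circ;B)=0$. The function $\langle\psi,\alpha^\vee\rangle$ is locally constant on $W_\alpha$. So each component of $W_\alpha^\circ$ is a manifold that maps locally injectively to a line, and it is therefore a point or an interval. Apply Lemma~\ref{lem:interior}.
\end{proof}

For a torus, an embedded orbit space with no second cohomology determines the manifold \cite[Section 6]{KL}. This fails for non-abelian groups, already in dimension three.

\begin{Example}\label{ex:contractible}
Let $K=SO(3)\times(S^1)^n$ act on $T^*S^2\times T^*(S^1)^n$. This manifold is convex and multiplicity free, with moment image $\ft_+=[0,\infty)\times\R^n$. Its lattice is the whole weight lattice $\Z\epsilon\oplus\Z^n$, where $\epsilon$ is the positive root of $SO(3)$. So every open set $W\subset\ft_+$ is an s.l.e.

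There are no roots at interior points, and at a boundary point $\Sigma_w$ is empty or consists of one positive multiple of $\epsilon$. A constant $\vartheta\in SO(2)\subset A$ moves each nonzero covector of $S^2$ along its great circle through the angle $\vartheta$. This map extends continuously to the zero section only for $\vartheta=0$ and $\vartheta=\pi$. For $\vartheta=\pi$ it is the lift of the antipodal map, which is an automorphism. By Definition~\ref{def:band}(b), we get $\Sigma_w=\{2\epsilon\}$ at boundary points. So the only wall is $W_{2\epsilon}=W\cap(\{0\}\times\R^n)$.

Take $W=\ft_+\setminus\{0\}$. It is star-shaped about any interior point, and its wall is $\R^n\setminus\{0\}$. For $n=2$, the sequence \eqref{eq:les} gives
\[
H^2(W,\Sigma;\Lv)\cong H^1(\R^2\setminus\{0\};\Z)=\Z .
\]
We obtain infinitely many pairwise non-isomorphic Hamiltonian $K$-manifolds of dimension $8$. All of them have trivial principal isotropy group, and their orbit spaces embed onto the same contractible set. They are all isomorphic over $W^\circ$.

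For $n=3$ we get $H^2(W,\cA)\cong H^3(W,\Sigma;\Lv)\cong\Z$. So Theorem~\ref{thm:main}(1) does not follow from the vanishing of the obstruction group, even for contractible $W$.
\end{Example}

\begin{Example}
With $n=3$ in the previous example, take $W=[0,\infty)\times(\R^3\setminus\{0\})$. Then $H^2(W;\Lv)\cong\Lv\cong\Z^4$. By Corollary~\ref{cor:interior}, the Chern classes of cross-sections fill only the sublattice of rank three that is annihilated by $\epsilon$.
\end{Example}

\section{Group valued moment maps and disconnected groups}\label{sec:ext}

\subsection*{Quasi-Hamiltonian manifolds}

Let $K$ be simply connected, with an automorphism $\tau$ and an inner product on $\fk$ invariant under $K$ and $\tau$. We refer to \cite{AMM,Me,Kn2} for quasi-Hamiltonian manifolds with $\tau$-twisted moment maps. The twisted conjugacy classes are parametrized by an alcove. In the definitions of Section~\ref{sec:stack}, replace $T$ by the identity component of the fixed group of $\tau$ in a suitable maximal torus, $\ft_+$ by the alcove, and $K_a$ by the twisted centralizer of $\exp a$.

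\begin{Theorem}
With these replacements, Theorem~{\rm\ref{thm:main}} holds for multiplicity free quasi-Hamiltonian manifolds.
\end{Theorem}

\begin{proof}
The group $K_a$ is again connected, it depends only on the open face containing $a$, and its Weyl chamber is the tangent cone of the alcove at $a$. Over a neighborhood of $a$, the cross-section theorem identifies quasi-Hamiltonian $K$-manifolds and their isomorphisms with Hamiltonian $K_a$-manifolds and their isomorphisms. In this way Knop \cite[Part 2]{Kn2} obtains the statements of Theorems~\ref{thm:local} and~\ref{thm:aut} in the quasi-Hamiltonian setting. The proof of Theorem~\ref{thm:main} used only these facts and the convexity of the open faces.
\end{proof}

\subsection*{Arbitrary compact groups}

Now let $K$ be any compact Lie group, with identity component $K^0$ and component group $\Gamma$. Let $N\subset K$ be the group of elements that normalize $T$ and preserve $\ft_+$. Then $N/T=\Gamma$, so $\Gamma$ acts on $\ft_+$. Fix a $\Gamma$-stable type for $K^0$ with $\cE\neq\varnothing$. The type of a connected $K$-manifold that is multiplicity free for $K^0$ is always $\Gamma$-stable. Dividing $N$ by the kernel of $T\to A$ gives an extension
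\begin{equation}\label{eq:ext}
1\to A\to\widehat A\to\Gamma\to1 .
\end{equation}

Let $W$ be an s.l.e.\ for $K^0$, with an action of $\Gamma$ that makes $\psi$ equivariant. A \emph{multiplicity free $K$-manifold over $W$} is an object of $\MF(W)$ together with an extension of the action to a symplectic action of $K$ for which $\mu$ and $\pi$ are equivariant. By transport of structure, $\Gamma$ acts on $\cE$ and permutes the walls, the map $\kappa$ is equivariant, and all the sheaves of Section~\ref{sec:aut} are equivariant. We write $H_\Gamma$ for equivariant sheaf cohomology \cite[Chapter V]{Gr}. By Proposition~\ref{prop:acyclic},
\[
H^3_\Gamma(\cE,\Sigma;\Lv)=\HH^3\big(\Gamma,[\Lv\to\Z^\Pi]\big),
\]
where $\Pi$ is the set of connected components of $\bigsqcup_\alpha\cE_\alpha$.

\begin{Theorem}\label{thm:disc}
There is a class $o\in\HH^3(\Gamma,[\Lv\to\Z^\Pi])$, depending only on $K$ and the type, with the following properties. Let $W$ be as above and separated.
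\begin{enumerate}
\item A multiplicity free $K$-manifold over $W$ exists if and only if $\kappa^*o=0$ in $H^3_\Gamma(W,\Sigma;\Lv)$.
\item If one exists, then $H^2_\Gamma(W,\Sigma;\Lv)\times H^2(W;\R)^\Gamma$ acts simply transitively on the set of isomorphism classes.
\item The image of $o$ in $H^3(\Gamma,\Lv)\cong H^2(\Gamma,A)$ is, up to sign, the class of \eqref{eq:ext}.
\end{enumerate}
\end{Theorem}

\begin{proof}
Consider the site of $\Gamma$-spaces $U$ with an equivariant local homeomorphism to $\cE$. Its sheaves are the equivariant sheaves on $\cE$. The multiplicity free $K$-manifolds over such $U$ form a stack $\fG$. Over $\Gamma\times U$, induction $M\mapsto K\times_{K^0}M$ identifies $\fG$ with $\MF(U)$. Since $\Gamma\times U$ covers $U$, the stack $\fG$ is a gerbe. The $K^0$-automorphism given by $\phi\in\cA(U)$ commutes with $K=K^0N$ if and only if it commutes with $N$ on the cross-section, that is, if and only if $\phi$ is $\Gamma$-equivariant. So the band of $\fG$ is the equivariant sheaf $\cA$.

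Because $\Gamma$ is finite, an acyclic equivariant sheaf of real vector spaces is acyclic for $H_\Gamma$, and $H^i_\Gamma(\,\cdot\,;\R)=H^i(\,\cdot\,;\R)^\Gamma$. The point $a_0$ is fixed by $\Gamma$, so the splitting $\cK=\Lv\times\R$ is equivariant. Hence the proof of Proposition~\ref{prop:compare} applies unchanged to $H_\Gamma$. In particular $H^2_\Gamma(\cE,\cB)=H^3_\Gamma(\cE,\Sigma;\Lv)$, since $H^3(\cE;\R)=0$. Define $o=u_*[\fG]$. On $W$ the map $u_*$ is an isomorphism in degrees one and two, so (1) and (2) follow from (G1)--(G3).

For (3), choose a $\Gamma$-fixed point $b$ in the convex set $\cE^\circ$. Restriction to $b$ identifies $H^3_\Gamma(\cE;\Lv)$ with $H^3(\Gamma,\Lv)$. Taking the fiber of the cross-section over $b$ is a morphism from the pullback of $\fG$ to $b$ to the gerbe of $A$-torsors on which the action extends to $\widehat A$. The class of the latter gerbe is that of \eqref{eq:ext}, up to sign. On bands the morphism is the evaluation $\cA_b\to A$. Finally, $f\mapsto df_b$ maps the first sequence of Lemma~\ref{lem:exact} to $0\to\Lv\to V^*\to A\to0$, whose connecting map is the isomorphism in (3).
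\end{proof}

When there are no walls, part (3) determines $o$, in agreement with Mol's splitting criterion \cite{Mo}. The next example shows that Theorem~\ref{thm:main}(1) fails for disconnected groups, and that the extension class is not the whole obstruction.

\begin{Example}
Let $K$ be the quotient of $SU(2)\times SU(2)\times\langle z\mid z^4=1\rangle$ by the relation $z^2=(-1,1)$. Then $K^0=SU(2)\times SU(2)$ and $\Gamma=\Z/2$. Let $W\cong[0,\infty)$ be the orbit space of $T^*SU(2)$ under left and right translations, with the trivial action of $\Gamma$. The group $\widehat A$ is abelian and $A$ is divisible, so \eqref{eq:ext} splits.

Suppose that there is a $K$-manifold over $W$. By Corollary~\ref{cor:unique} it is $T^*SU(2)$ as a $K^0$-manifold. The element $z$ preserves $\mu^{-1}(0)=SU(2)$ and commutes with left and right translations, so it acts there by $\pm1$. Then $z^2$ acts trivially on $SU(2)$, whereas $(-1,1)$ does not. So no such manifold exists.
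\end{Example}

\appendix

\section{Gerbes}\label{app:gerbes}

A \emph{gerbe} on a site is a stack of groupoids that has objects locally, any two of which are locally isomorphic. It has as \emph{band} a sheaf of abelian groups $\cA$ if the automorphism sheaves of its objects are identified with $\cA$, compatibly with restrictions and isomorphisms. We use the following facts from \cite[Chapters III--V]{Gi}. They hold on any site, with cohomology defined by derived functors, and so they need no separation assumption.

\begin{enumerate}
\item[(G1)] A gerbe $\fG$ with band $\cA$ has a class $[\fG]\in H^2(\cA)$, which vanishes if and only if $\fG$ has a global object. For global objects $x$ and $y$, the sheaf $\Isom(x,y)$ is an $\cA$-torsor, and $[\Isom(x,z)]=[\Isom(x,y)]+[\Isom(y,z)]$ in $H^1(\cA)$. For fixed $x$, the map $y\mapsto[\Isom(x,y)]$ is a bijection from the isomorphism classes of global objects onto $H^1(\cA)$.
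\item[(G2)] For a homomorphism $u\colon\cA\to\cB$ there is a gerbe $u_*\fG$ with band $\cB$, and a morphism $x\mapsto ux$ from $\fG$ to $u_*\fG$ that induces $u$ on bands. Any morphism of gerbes that induces $u$ on bands carries the class of the source to the class of the target under $u_*$, and satisfies $[\Isom(ux,uy)]=u_*[\Isom(x,y)]$.
\item[(G3)] These constructions commute with pullback.
\end{enumerate}

\section{Local structure of multiplicity free manifolds}\label{app:local}

In this appendix $K$ is connected. Following \cite[Section 2]{Kn1}, a connected multiplicity free manifold $M$ (Hausdorff and second countable) is \emph{convex} if its \emph{moment image} $P=\mu_+(M)$ is convex and $\mu_+\colon M\to P$ is proper. We choose the sign of moment maps so that the moment image of an affine variety is the cone spanned by the highest weights of its coordinate ring.

\begin{Theorem}[Brion, Sjamaar, Losev, Knop]\label{thm:local}\leavevmode
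\begin{enumerate}
\item Every orbit in a multiplicity free manifold has a convex invariant open neighborhood.
\item Let $M$ be convex. Let $\fa$ be the affine span of $P$, and $P^\circ$ the interior of $P$ in $\fa$. Then $\mu_+$ induces a homeomorphism $M/K\to P$. The set $Y=\mu^{-1}(P^\circ)$ is a symplectic submanifold, and $K\cdot Y$ is dense in $M$. The torus $T$ acts on $Y$ through a quotient $A$, which makes $Y\to P^\circ$ a principal bundle. The character lattice $\Lambda$ of $A$, called the lattice of $M$, spans the direction of $\fa$. Near each $a\in P$, the set $P$ coincides with $a+C$ for a cone $C$ that is spherical at $a$.
\item If $C$ is spherical at $a$, then for every small ball $D$ centered at $a$ there is a convex multiplicity free manifold with moment image $D\cap(a+C)$ and lattice $\Lambda$.
\item Two convex multiplicity free manifolds with the same moment image $P$ and the same lattice are isomorphic over a neighborhood of each point of $P$.
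\end{enumerate}
\end{Theorem}

See \cite[Sections 2 and 11]{Kn1}, which build on \cite{Br,Sj,Lo}. In particular, part (4) is \cite[Theorem 2.4]{Kn1}. The manifold in (3) comes from the spherical variety of Definition~\ref{def:cone}. One views it as a Hamiltonian $K_a$-manifold, shifts its moment map by $a$, restricts to the preimage of $D$, and induces to $K$.

\begin{proof}[Proof of Proposition~\ref{prop:orbit}]
Cover $M$ by convex invariant open sets. If two of them overlap, their moment images share a nonempty relatively open subset, and their cross-sections share a nonempty open $T$-invariant subset. So they have the same type. Since $M$ is connected, all of them have the same type. Part (2) of Theorem~\ref{thm:local} then provides the charts.
\end{proof}

The next theorem is the description of automorphisms in \cite[Section 9]{Kn1}. We state it in the language of local root systems, following \cite[Sections 1.2 and 1.3]{Kn2}.

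\begin{Theorem}[Knop]\label{thm:aut}
Let $M$ be a convex multiplicity free manifold with moment image $P$ and lattice $\Lambda$. There are reduced, possibly empty, root systems $\Phi_a\subset\Lambda$ for $a\in P$, with coroots in $\Lv$ and with Weyl groups $R_a$ acting orthogonally on $V$, such that the following hold.
\begin{enumerate}
\item No coroot of $\Phi_a$ changes sign on $P-a$.
\item For $b\in P$ near $a$ we have $\Phi_b=\{\alpha\in\Phi_a\mid\langle b-a,\alpha^\vee\rangle=0\}$.
\item Let $U\subset P$ be open. Every automorphism of the Hamiltonian $K$-manifold $\mu_+^{-1}(U)$ acts on $\mu^{-1}(U\cap P^\circ)$ by $x\mapsto\phi(\mu(x))\cdot x$, for a unique smooth map $\phi\colon U\to A$. The maps $\phi$ that occur are exactly those with these three properties: the local lifts of $\phi$ to $V^*$ are closed $1$-forms on $U\cap P^\circ$; for all $a\in U$ and $\alpha\in\Phi_a$ we have $\alpha(\phi(a))=0$; and for all $a\in U$ the Taylor series of $\phi-\phi(a)$ at $a$ is $R_a$-equivariant.
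\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:roots}
The root system $\Phi_a$ can be read off from the germs at $a$ of the maps $\phi$ in (3), so it is an invariant of the germ of $M$ over $a$. Indeed, the constant germs form the annihilator of the root lattice. The germs $df\bmod\Lv$ with $df_a=0$ determine the $R_a$-invariant polynomials without constant or linear term, and hence the group $R_a$. The roots are the primitive vectors of the root lattice that are normal to the mirrors of $R_a$.
\end{Remark}

\begin{thebibliography}{99}\small

\bibitem{AMM} A.~Alekseev, A.~Malkin, E.~Meinrenken, Lie group valued moment maps, \emph{J. Differential Geom.} \textbf{48} (1998), 445--495.

\bibitem{Br} M.~Brion, Sur l'image de l'application moment, \emph{Lecture Notes in Math.} \textbf{1296}, Springer, 1987, 177--192.

\bibitem{De1} T.~Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, \emph{Bull. Soc. Math. France} \textbf{116} (1988), 315--339.

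\bibitem{De2} T.~Delzant, Classification des actions hamiltoniennes compl\`etement int\'egrables de rang deux, \emph{Ann. Global Anal. Geom.} \textbf{8} (1990), 87--112.

\bibitem{Du} J.J.~Duistermaat, On global action-angle coordinates, \emph{Comm. Pure Appl. Math.} \textbf{33} (1980), 687--706.

\bibitem{Gi} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem{Gr} A.~Grothendieck, Sur quelques points d'alg\`ebre homologique, \emph{T\^ohoku Math. J.} \textbf{9} (1957), 119--221.

\bibitem{GS} V.~Guillemin, S.~Sternberg, Multiplicity-free spaces, \emph{J. Differential Geom.} \textbf{19} (1984), 31--56.

\bibitem{Ha} A.~Haefliger, Homotopy and integrability, \emph{Lecture Notes in Math.} \textbf{197}, Springer, 1971, 133--163.

\bibitem{Ja} K.~J\"anich, Differenzierbare Mannigfaltigkeiten mit Rand als Orbitr\"aume differenzierbarer $G$-Mannigfaltigkeiten ohne Rand, \emph{Topology} \textbf{5} (1966), 301--320.

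\bibitem{KK} Y.~Karshon, S.~Kuroki, Classification of locally standard torus actions, arXiv:2507.15004.

\bibitem{KL} Y.~Karshon, E.~Lerman, Non-compact symplectic toric manifolds, \emph{SIGMA} \textbf{11} (2015), 055, arXiv:0907.2891.

\bibitem{Kn1} F.~Knop, Automorphisms of multiplicity free Hamiltonian manifolds, \emph{J. Amer. Math. Soc.} \textbf{24} (2011), 567--601, arXiv:1002.4256.

\bibitem{Kn2} F.~Knop, Classification of multiplicity free quasi-Hamiltonian manifolds, \emph{Pure Appl. Math. Q.} \textbf{20} (2024), arXiv:2210.07637.

\bibitem{KVS} F.~Knop, B.~Van Steirteghem, Classification of smooth affine spherical varieties, \emph{Transform. Groups} \textbf{11} (2006), 495--516.

\bibitem{Lo} I.~Losev, Proof of the Knop conjecture, \emph{Ann. Inst. Fourier} \textbf{59} (2009), 1105--1134.

\bibitem{Me} E.~Meinrenken, Convexity for twisted conjugation, \emph{Math. Res. Lett.} \textbf{24} (2017), 1797--1818.

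\bibitem{Mo} M.~Mol, On the classification of multiplicity-free Hamiltonian actions by regular proper symplectic groupoids, arXiv:2401.00570.

\bibitem{Sj} R.~Sjamaar, Convexity properties of the moment mapping re-examined, \emph{Adv. Math.} \textbf{138} (1998), 46--91.

\bibitem{Wo} C.~Woodward, The classification of transversal multiplicity-free group actions, \emph{Ann. Global Anal. Geom.} \textbf{14} (1996), 3--42.

\end{thebibliography}

\end{document}
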